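\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\def\bR{\mathbb R}
\def\bC{\mathbb C}
\def\bH{\mathbb H}
\def\bF{\mathbb F}
\def\cM{\mathcal M}
\def\cP{\mathcal P}
\def\cR{\mathcal R}
\def\cG{\mathcal G}
\def\cS{\mathcal S}
\def\cZ{\mathcal Z}
\def\cH{\mathcal H}
\def\gk{\mathfrak k}
\def\fai{\varphi}
\def\La{\Lambda}
\def\la{\lambda}
\def\lz{\langle}
\def\pz{\rangle}
\def\pa{\partial}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\tr{\operatorname{tr}}
\def\grad{\operatorname{grad}}
\def\dive{\operatorname{div}}
\def\scal{\operatorname{scal}}

\begin{document}

\title{The Cauchy-Kovalevskaya method and zeros of spinors for generic metrics}
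\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We use a count of jets, one ingredient of which is the Cauchy-Kovalevskaya extension for spherical monogenics, to study zeros of spinor fields. We prove that, for a generic metric on a closed spin manifold of any dimension $m\geq 3,$ no nontrivial solution of the spinorial Yamabe equation has a zero. This answers a question of B.~Ammann in these dimensions whenever a solution exists. We obtain the same conclusion for non-harmonic eigenspinors, for which it was known in dimensions 2 and 3. We also treat harmonic spinors and, answering a question of J.~M.~Nester, Witten spinors in dimension 3.
\end{abstract}

\section{Introduction}

The purpose of this paper is to show that solutions of the basic Dirac equations of spin geometry have no zeros when the metric is generic. Let $M$ be a connected spin manifold of dimension $m$ with a fixed spin structure, and let $D=D_g$ be the Dirac operator of a Riemannian metric $g.$ For a fixed exponent $a\geq 0,$ we consider $C^1$ solutions of
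\begin{equation}\label{main}
D\psi=\la|\psi|^{2a}\psi,\qquad \la\in\bR.
\end{equation}
For $a=0,$ these are the eigenspinors. For $a=1/(m-1)$ and $\la\neq 0,$ we get the conformally invariant spinorial Yamabe equation. A property is called generic if it holds on a residual set of smooth metrics.

Generic properties of eigenfunctions were established by K.~Uhlenbeck \cite{Uhl}. For spinors, C.~B\"ar \cite{Bar} proved that the zero set has codimension at least 2 for every metric; see \cite{BMW} for the nonlinear equation. Since the real rank of the spinor bundle exceeds $m,$ one expects that generically there are no zeros at all. A.~Hermann \cite{Her} proved this for non-harmonic eigenspinors on closed manifolds of dimension 2 and 3, using conformal deformations. To our knowledge, the problem has remained open in all dimensions $m\geq 4.$

The introduction of \cite{Her} records two further open questions, for which conformal deformations are of no use. The first one is due to B.~Ammann, see \cite{Amm,AMM}. It asks whether the spinorial Yamabe equation has a solution without zeros for a generic metric. This equation arises when the first positive Dirac eigenvalue is minimized among conformal metrics of unit volume. The minimizer is $|\psi|^{4/(m-1)}g,$ so it is a Riemannian metric only if $\psi$ has no zeros. The second question is due to J.~M.~Nester and his co-authors, see \cite{FNS}. It asks whether a generic asymptotically Euclidean 3-manifold carries a Witten spinor without zeros. Such a spinor provides a distinguished global frame.

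Our tool is a count of jets, which uses a classical fact from Clifford analysis. S.~Bock, K.~G\"urlebeck, R.~L\'avi\v cka and V.~Sou\v cek \cite{BGLS} construct Gelfand-Tsetlin bases (GT bases) of spherical monogenics by the Cauchy-Kovalevskaya (CK) method of \cite{DSS}, and they expand monogenic functions into Taylor series in these bases. Their starting point is that spherical monogenics in $m$ variables correspond to arbitrary polynomials in $m-1$ variables. The same count of Taylor coefficients holds for curved metrics and nonlinear equations. Up to order $l,$ a solution has only $O(l^{m-1})$ free coefficients, whereas an additional differential relation imposes about $l^m/m!$ conditions. Hence, for a generic metric, a relation can hold only if a certain derived relation holds as well. Iterating this, we determine the cokernel in all the transversality problems above.

The idea of comparing such growth rates in jet spaces is due to C.~Wendl \cite{Wen}, who used it for Cauchy-Riemann operators on surfaces; see also \cite{DW}. Deducing new relations from a persistent degeneracy is in the spirit of D.~Henry \cite{Hen}. Testing transversality against a Green's function follows \cite{Uhl,Her}, and the last step of the proof of Theorem \ref{rigid} in dimension 3 is close to an argument of S.~Maier \cite{Mai}.

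In Section 2, we fix notation. In Section 3, we develop the count of jets for generic metrics, see Theorem \ref{derived}. In Section 4, we apply it to the linearization of \eqref{main}. Section 5 contains the main result, Theorem \ref{nozeros}: on a closed manifold of dimension $m\geq 3$ with a generic metric, every nontrivial solution of \eqref{main} with $\la\neq 0$ is nowhere zero. Harmonic spinors and Witten spinors are treated in Section 6, see Corollary \ref{all} and Theorem \ref{witten}. We prove no new existence theorem for the spinorial Yamabe equation, and we leave Ammann's question open for surfaces.

\section{Preliminaries}

Throughout, $m\geq 3.$ We write $\cR$ for the space of all smooth metrics on a closed manifold $M,$ with the $C^\infty$ topology. In Sections 3 and 4, $\cR$ may also be the space of asymptotically Euclidean metrics defined in Section 6. In both cases $\cR$ is a Baire space, and taking a finite jet of the metric at a point is a continuous open map.

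\paragraph{Spinor spaces}

Let $\bR_m$ be the real Clifford algebra with generators $e_1,\ldots,e_m$ and $e_j^2=-1.$ Let $\La^j\subset\bR_m$ be spanned by the products of $j$ distinct generators. We view an irreducible complex Clifford module $S$ as a real Euclidean space with inner product $\lz\cdot,\cdot\pz,$ on which vectors act skew-symmetrically. Elements of the sum of the $\La^j$ with $j\equiv 0,3\pmod 4$ are called symmetric. They act symmetrically, and the remaining $\La^j$ act skew-symmetrically.

If $m\equiv 1,\ldots,5\pmod 8,$ then $S$ is irreducible over $\bR_m.$ Otherwise, $S=S_\bR\oplus iS_\bR$ with $S_\bR$ irreducible, see \cite[Chapter I]{LM}. In what follows, $\Sigma$ denotes either $S$ or $S_\bR.$ The irreducible real modules have dimensions $4,8,8,8,8,16,\ldots$ for $m=3,4,5,6,7,8,\ldots,$ and in every case
\begin{equation}\label{rank}
\dim_\bR\Sigma>m.
\end{equation}

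Let $\gk$ be the space of skew-symmetric endomorphisms of $\Sigma$ commuting with $\bR_m.$ If $\Sigma$ is irreducible, its commutant $\bF$ is $\bR,$ $\bC$ or $\bH,$ and $\gk=\Im\bF.$ In this case we call each nonzero $s\in\Sigma$ regular. If $\Sigma=S_\bR\oplus iS_\bR,$ then $\gk=i\bR,$ and we call $s$ regular when $\Re s$ and $\Im s$ are linearly independent.

\begin{lem}\label{alg}
Let $s,t\in\Sigma$ with $s$ regular. If $\lz cs,t\pz=0$ for all symmetric $c\in\bR_m,$ then $t=qs$ for a unique $q\in\gk.$
\end{lem}

\begin{proof}
If $\Sigma$ is irreducible, the symmetric elements give all Hermitian matrices over $\bF.$ The first column of such a matrix is an arbitrary vector with a real first entry. Hence the vectors $cs$ fill $(\gk s)^\perp.$ In the other case, the symmetric elements give all real symmetric matrices on $S_\bR.$ For $s=s_1+is_2,$ the vectors $cs$ are then all $t_1+it_2$ with $\lz t_1,s_2\pz=\lz t_2,s_1\pz,$ so they fill $(is)^\perp.$ Uniqueness holds because nonzero elements of $\gk$ are invertible.
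\end{proof}

\paragraph{Spherical monogenics}

Let $V$ be a real Clifford module, and let $\cP_k(\bR^m,V)$ be the space of $V$-valued $k$-homogeneous polynomials. The spherical monogenics form the kernel $\cM_k(\bR^m,V)$ of $\pa=\sum_je_j\pa_j$ in this space. Note that $\pa^2=-\Delta$ with $\Delta=\sum_j\pa_j^2.$ Put $\underline\pa=\sum_{j<m}e_j\pa_j.$ The following facts are classical, see \cite{DSS} and \cite[Sections 3 and 4]{BGLS}.

\begin{prop}\label{ck}
(i) The CK extension $e^{x_me_m\underline\pa}$ maps $\cP_k(\bR^{m-1},V)$ isomorphically onto $\cM_k(\bR^m,V).$ In particular,
$$\sum_{k=0}^l\dim\cM_k(\bR^m,V)=\binom{l+m-1}{m-1}\dim V.$$
(ii) The operator $\pa$ maps $\cP_k(\bR^m,V)$ onto $\cP_{k-1}(\bR^m,V).$

\noindent
(iii) If $\sigma\in\cP_j(\bR^m,\bR)$ is nonzero, then $\sigma(\pa_x)=\sigma(\pa_1,\ldots,\pa_m)$ maps $\cP_{k+j}(\bR^m,\bR)$ onto $\cP_k(\bR^m,\bR).$
\end{prop}

\begin{proof}
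The equation $\pa P=0$ reads $\pa_mP=e_m\underline\pa P,$ which gives (i). Counting dimensions then gives (ii). For the Fischer inner product, the adjoint of $\sigma(\pa_x)$ is multiplication by $\sigma.$ This is injective, so (iii) follows.
\end{proof}

\paragraph{Variations of the metric}

Spinors are sections of the bundle with fibre $\Sigma.$ Elements of $\gk$ act on them as parallel endomorphisms. In a local oriented orthonormal frame, we denote the frame vectors again by $e_b$ and write $D=\sum_be_b\nabla_b.$

Spinors for nearby metrics are identified by the fibrewise isometry of Bourguignon and Gauduchon \cite{BG}. Under a variation $h$ of the metric, the vector $e_b$ varies by $-\frac12h(e_b),$ where $h(e_b)=\sum_jh_{jb}e_j.$ The corresponding variations of $\nabla_b$ and $D$ are
\begin{align}
\dot\nabla_b\psi&=-\frac12\sum_jh_{jb}\nabla_j\psi+\frac14\sum_{i\neq j}(\nabla_ih)_{jb}\,e_ie_j\psi,\label{varn}\\
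\dot D_h\psi&=-\frac12\sum_bh(e_b)\nabla_b\psi+\frac14(\grad\tr h-\dive h)\psi,\label{varD}
\end{align}
with $\dive h=\sum_b(\nabla_bh)(e_b).$ For spinors $\psi,\fai$ and $c\in\bR_m,$ put
$$B(c)=\lz c\psi,\fai\pz+\lz c\fai,\psi\pz,\qquad J_b(c)=\lz c\nabla_b\psi,\fai\pz+\lz c\nabla_b\fai,\psi\pz.$$
Let $T^0$ be the trace-free part of the tensor $T_{ij}=J_j(e_i)+J_i(e_j).$ For trace-free $h$ with compact support, integration by parts in \eqref{varD} gives
\begin{equation}\label{weak}
\int_M\lz\dot D_h\psi,\fai\pz=-\frac18\int_M\sum_{i,j}h_{ij}T^0_{ij}.
\end{equation}

We shall also use weak unique continuation, see \cite{BMWa}. It says that a $C^1$ spinor $\chi$ on a connected manifold vanishes identically if it vanishes on a nonempty open set and locally satisfies $|D\chi|\leq C|\chi|.$

\section{The Cauchy-Kovalevskaya method for generic metrics}

The linearization of \eqref{main} at $\psi$ is the formally self-adjoint operator
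$$L\fai=D\fai-\la|\psi|^{2a}\Bigl(\fai+2a\frac{\lz\psi,\fai\pz}{|\psi|^2}\,\psi\Bigr),$$
whose coefficients extend continuously over the zeros of $\psi.$ Put $V=\Sigma\oplus\Sigma.$ By a \emph{solution pair} we mean a smooth pair $\Psi=(\psi,\fai)$ on an open subset of $M$ such that $\psi$ has no zeros, $\psi$ solves \eqref{main} for some $\la,$ and $L\fai=0.$ We write these equations together as
\begin{equation}\label{system}
D\Psi=\la N(\Psi).
\end{equation}
The map $N$ is $Spin(m)$-equivariant and smooth for $\psi\neq 0.$

\paragraph{Taylor series of solution pairs}

Fix coordinates $x$ centred at a point $p\in M.$ For each metric, trivialize the spinors by orthonormalizing the coordinate frame. Let $\cG_l$ be the manifold of $l$-jets of metrics at $p.$ Let $\cS_l$ be the set of triples $(j^lg,\la,j^l\Psi)$ such that $\psi(0)\neq0$ and \eqref{system} holds up to $O(|x|^l).$

\begin{lem}\label{taylor}
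The set $\cS_l$ is a smooth manifold whose tangent spaces are given by the linearized equations, and
$$\dim\cS_l=\dim\cG_l+1+\binom{l+m-1}{m-1}\dim V.$$
\end{lem}

\begin{proof}
Let $\Psi^{(k)}$ be the $k$-homogeneous Taylor component of $\Psi.$ For $1\leq k\leq l,$ the component of degree $k-1$ of \eqref{system} has the form
$$\pa_{g(0)}\Psi^{(k)}=F_k(j^lg,\la,\Psi^{(0)},\ldots,\Psi^{(k-1)})$$
with $F_k$ smooth. Here $\pa_{g(0)}$ becomes $\pa$ after a linear change of coordinates. By Proposition \ref{ck}(ii), this triangular system is a submersion. It determines $\Psi^{(k)}$ up to an arbitrary spherical monogenic, and Proposition \ref{ck}(i) gives the dimension.
\end{proof}

Thus the free Taylor data are the same as in the flat linear case, where they are the coefficients with respect to the GT bases.

\paragraph{Derived relations}

We call $(\xi,h)$ \emph{admissible} if $\xi\in\bR^m$ is a unit vector and $h$ is a symmetric trace-free matrix with $h\xi=0.$

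\begin{Def}
A relation of order 0, respectively 1, is a $Spin(m)$-equivariant polynomial map $Q(\Psi)$ on $V,$ respectively $Q(\Psi,\Psi_1,\ldots,\Psi_m)$ on $V\oplus(\bR^m\otimes V),$ with values in a finite-dimensional real representation. Its derived relation is the following function of an admissible pair:
\begin{align*}
Q'(\xi,h)&=dQ\Bigl[\sum_b\xi\,h(e_b)\Psi_b\Bigr]&&\text{for order 0},\\
Q'(\xi,h)&=\sum_b\frac{\pa Q}{\pa\Psi_b}\bigl[\xi\,h(e_b)\Psi\bigr]&&\text{for order 1}.
\end{align*}
The products here are Clifford products.
\end{Def}

Since $Q'$ is equivariant and bilinear in $(\xi,h),$ it is again a relation, of order 1. We evaluate relations on solution pairs by putting $\Psi_b=\nabla_b\Psi.$ By equivariance, their vanishing does not depend on the frame.

\begin{thm}\label{derived}
Let $Q$ be a relation. For generic $g\in\cR,$ every solution pair which satisfies $Q=0$ on an open set also satisfies $Q'=0$ there.
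\end{thm}

\begin{proof}
(a) Fix $p\in M$ and put $l=m(\dim V+1).$ Let $\rho$ be the smooth map on $\cS_l$ which assigns to a jet the $(l-1)$-jet of $Q$ at $p.$ Let $\cZ\subset\cS_l$ be the set where $\rho=0$ but $Q'\neq0$ at $p.$ We claim that, at every point of $\cZ,$
\begin{equation}\label{claim}
\operatorname{rank}d\rho\geq\sum_{k=1}^{l-1}\dim\cP_k(\bR^m,\bR)=\frac lm\binom{l+m-1}{m-1}-1.
\end{equation}

Represent a point of $\cZ$ by smooth $g$ and $\Psi.$ Since $\rho$ vanishes there and $Q$ is equivariant, the rank does not depend on the coordinates or on the way the frames vary with the metric. So we may use \eqref{varn} and \eqref{varD} in normal coordinates for $g$ and a radially parallel frame. Then $e_b=\pa_b+O(|x|^2),$ and the connection coefficients are $O(|x|).$

\medskip\noindent
(b) Choose a scalar component $Q_1$ of $Q$ and an admissible pair $(\xi_0,h_0)$ such that $Q_1'(\xi_0,h_0)\neq0$ at $p.$ For $\xi\in\bR^m,$ put
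$$\pi=|\xi|^2\,\mathrm{Id}-\xi\xi^T,\qquad H(\xi)=\pi h_0\pi-\frac{\tr(\pi h_0)}{m-1}\,\pi.$$
The matrix $H(\xi)$ is symmetric, trace-free and homogeneous of degree 4. It satisfies $H(\xi)\xi=0$ and $H(\xi_0)=h_0.$ Hence
$$\sigma(\xi)=Q_1'(\xi,H(\xi))\big|_p$$
is a nonzero homogeneous polynomial of degree 5.

Let the frame components of a variation $h$ be obtained by applying $H(\pa_x)$ to a scalar polynomial, and let them be homogeneous of degree $n.$ Then $\tr h=0$ and $\sum_j\pa_jh_{jb}=0.$ By \eqref{varn}, we have
\begin{equation}\label{leadn}
\dot\nabla_b\Psi=\frac14\,\pa\bigl(h(e_b)\bigr)\Psi(0)+O(|x|^n).
\end{equation}
By \eqref{varD}, the linearization of \eqref{system} with $\la$ fixed reads
\begin{equation}\label{leadD}
D\dot\Psi-\la\,dN[\dot\Psi]=-\dot D_h\Psi=\frac12\sum_bh(e_b)\Psi_b(0)+O(|x|^{n+1}).
\end{equation}
As in Lemma \ref{taylor}, we can solve \eqref{leadD} degree by degree with $\dot\Psi=O(|x|^{n+1}).$ For $\dot\Psi^{(n+1)}$ we may take any solution of $\pa\dot\Psi^{(n+1)}=\frac12\sum_bh(e_b)\Psi_b(0).$ This produces a tangent vector to $\cS_l.$

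\medskip\noindent
(c) Let $1\leq k\leq l-1$ and $f\in\cP_{k+5}(\bR^m,\bR).$ If $Q$ has order 1, take $h=H(\pa_x)f,$ so that $n=k+1.$ Both $\dot\Psi$ and $\nabla\dot\Psi$ are then $O(|x|^{k+1}),$ and \eqref{leadn} gives
$$\dot Q_1=\tfrac14\,\sigma(\pa_x)f+O(|x|^{k+1}).$$
If $Q$ has order 0, put $\tilde h=H(\pa_x)f$ and take $h=\Delta\tilde h,$ so that $n=k-1.$ Since $\pa^2=-\Delta,$ we may choose
$\dot\Psi^{(k)}=-\frac12\sum_b\pa(\tilde h(e_b))\Psi_b(0).$ This gives
$$\dot Q_1=-\tfrac12\,\sigma(\pa_x)f+O(|x|^{k+1}).$$
In both cases, by Proposition \ref{ck}(iii), every element of $\cP_k(\bR^m,\bR)$ occurs as the leading term of $\dot Q_1.$ This proves \eqref{claim}.

\medskip\noindent
(d) By the choice of $l$ and Lemma \ref{taylor}, the right-hand side of \eqref{claim} exceeds $\dim\cS_l-\dim\cG_l.$ So $\cZ$ is covered by countably many submanifolds of dimension less than $\dim\cG_l.$ As $\cZ$ is locally closed, it is $\sigma$-compact. Its image in $\cG_l$ is therefore a countable union of compact sets of measure zero, and the metrics whose jet at $p$ lies in this image form a meagre set.

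Remove these meagre sets for all $p$ in a countable dense subset of $M.$ For the remaining metrics, $Q=0$ on an open set implies $Q'=0$ on a dense subset of it, and hence on all of it.
\end{proof}

\section{The linearized equation for generic metrics}

For each $q\in\gk,$ the spinor $\fai=q\psi$ satisfies $L\fai=0$ and $T^0=0.$ We show that generically there are essentially no other solutions of these two equations, even locally. For $m=4,$ we call a spinor chiral if it lies in one of the half-spinor spaces $S^\pm.$

\begin{thm}\label{rigid}
There is a residual set $\cR_*\subset\cR$ with the following property. Let $g\in\cR_*,$ and let $(\psi,\fai)$ be a solution pair on an open set $\Omega$ such that $\psi$ is regular and $T^0=0$ on $\Omega.$ Assume that $\la\neq0,$ or $m=3,$ or $\lz\psi,\fai\pz=0$ on $\Omega.$

Then $\fai=q\psi$ for a smooth function $q:\Omega\to\gk.$ Moreover, $dq=0,$ except possibly at points where $m=4$ and $\psi$ is chiral.
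\end{thm}

\begin{proof}
We apply Theorem \ref{derived} to finitely many relations, which depend only on $\Sigma$ and $a.$ The set $\cR_*$ is the intersection of the corresponding residual sets. When we specify a matrix $h,$ it is zero on the basis vectors not mentioned.

\medskip\noindent
(a) \emph{We have $B=0$ on $\La^3.$} Consider the component $T_{12}=J_2(e_1)+J_1(e_2)$ of the relation $T^0.$ Take $\xi=e_3,$ $h(e_1)=-e_1$ and $h(e_2)=e_2.$ The derived relation gives
$$0=B(e_1e_3e_2-e_2e_3e_1)=-2B(e_1e_2e_3).$$
The same works for any three distinct indices.

\medskip\noindent
(b) \emph{If a relation $Q$ of order 0 vanishes on $\Omega,$ then $dQ[\theta\Psi]=0$ for all $\theta\in\La^4.$} Indeed, two applications of Theorem \ref{derived} give
$$dQ\Bigl[\sum_b\xi\,h(e_b)\,\xi'h'(e_b)\Psi\Bigr]=0$$
for all admissible $(\xi,h)$ and $(\xi',h').$ Take $\xi=e_1,$ $h(e_3)=e_3,$ $h(e_4)=-e_4$ and $\xi'=e_2,$ $h'(e_3)=e_4,$ $h'(e_4)=e_3.$ The sum equals $-2e_1e_2e_3e_4\Psi,$ and other indices are treated alike. The conclusion is again a relation of order 0, so this step can be repeated.

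\medskip\noindent
(c) \emph{We have $\lz\psi,\fai\pz=0.$} For $m=3,$ this follows from (a) because $e_1e_2e_3$ acts as $\pm1.$ So let $m\geq4$ and $\la\neq0.$ For symmetric $c,$ we have $(\nabla_bB)(c)=2J_b(c),$ and the derived relation of $B$ has the component
\begin{equation}\label{Bprime}
B(c)'(\xi,h)=2\sum_bJ_b\bigl(c\,\xi\,h(e_b)\bigr).
\end{equation}
Put $\theta=e_1e_2e_3e_4.$ For $b\leq4,$ we have $\theta e_b\in\La^3,$ so differentiating (a) gives $J_b(\theta e_b)=0.$ For $b>4,$ apply Theorem \ref{derived} to $B|_{\La^3}$ with $c=e_1e_2e_3,$ $\xi=e_4,$ $h(e_b)=e_b$ and $h(e_1)=-e_1.$ By \eqref{Bprime}, we get $J_b(\theta e_b)=J_1(\theta e_1)=0.$ Summing over all $b,$ we obtain
$$\lz\theta D\psi,\fai\pz+\lz\theta D\fai,\psi\pz=0.$$
By \eqref{system} and $\la\neq0,$ this says that
$$R_\theta(\Psi):=|\psi|^2\lz\theta\psi,\fai\pz+a\lz\psi,\fai\pz\lz\theta\psi,\psi\pz=0.$$
The same holds for every element of $\La^4,$ so we have found a vanishing relation of order 0. Applying (b) twice, we see that $t\mapsto R_\theta(e^{t\theta}\Psi)$ vanishes at $t=0$ together with its first two derivatives.

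Now $\theta$ is symmetric and $\theta^2=1.$ Let $\psi_\pm$ and $\fai_\pm$ be the components in its $\pm1$-eigenspaces. Then
$$R_\theta(e^{t\theta}\Psi)=(1+a)\Bigl(e^{4t}|\psi_+|^2\lz\psi_+,\fai_+\pz-e^{-4t}|\psi_-|^2\lz\psi_-,\fai_-\pz\Bigr)+C$$
with $C$ independent of $t.$ Hence $|\psi_\pm|^2\lz\psi_\pm,\fai_\pm\pz=0.$ This forces $\lz\psi_\pm,\fai_\pm\pz=0,$ and so $\lz\psi,\fai\pz=0.$

\medskip\noindent
(d) \emph{We have $\fai=q\psi.$} For symmetric $c,$ we have $dB(c)[\theta\Psi]=2B(c\theta).$ So, by (b), if $B$ vanishes on $\La^j$ with $j\equiv0,3\pmod4,$ then it vanishes on $\La^{j+4}.$ Starting from (a) and (c), we get $\lz c\psi,\fai\pz=0$ for all symmetric $c.$ Lemma \ref{alg} now gives $q,$ which is smooth since $q\mapsto q\psi$ is injective.

\medskip\noindent
(e) \emph{We have $dq=0.$} Let $q_b$ be the derivative of $q$ along $e_b.$ By (c), the spinors $\psi$ and $q\psi$ solve the same linear equation $D\chi=\la|\psi|^{2a}\chi.$ Also, $q$ is skew-symmetric and commutes with $\bR_m.$ Therefore
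\begin{equation}\label{q}
\sum_be_bq_b\psi=0\qquad\text{and}\qquad J_b(c)=\lz c\,q_b\psi,\psi\pz\quad(c\in\bR_m).
\end{equation}
If $\dim\gk\leq1,$ the first equation already gives $dq=0.$ It remains to consider $\bF=\bH,$ that is, $m=3,$ $m=4$ or certain $m\geq10.$

Let $m=3.$ As $q_j\psi\perp\psi,$ we can write $q_j\psi=\sum_iA_{ij}e_i\psi.$ By \eqref{q}, we have $T_{ij}=-(A_{ij}+A_{ji})|\psi|^2,$ so the symmetric trace-free part of $A$ is zero. We also have $\sum_{i,j}A_{ij}e_je_i\psi=0.$ The even part of $\bR_3$ is a division algebra, so the trace and the skew part of $A$ are zero too.

Let $m\geq4,$ and put $\chi(h)=\sum_bh(e_b)q_b\psi.$ Apply Theorem \ref{derived} to the restriction of $B$ to the symmetric elements. By \eqref{Bprime}, \eqref{q} and Lemma \ref{alg}, we get
$$\xi\chi(h)\in\bH\psi\qquad\text{for all admissible }(\xi,h).$$
Take $h=yy^T-zz^T$ with $y,z$ orthonormal, and suppose that $\chi(h)\neq0$ at some point. For orthonormal $\xi,\xi'$ perpendicular to $y$ and $z,$ the bivector $\xi\xi'$ maps $\xi'\chi(h)$ to $-\xi\chi(h).$ So it preserves the quaternionic line $\bH\psi.$ As $(y,z)$ varies slightly, these bivectors fill an open subset of the oriented Grassmannian of planes, and hence they span $\La^2.$ Thus $\bH\psi$ is a $Spin(m)$-submodule of real dimension 4. This is possible only if $m=4$ and $\psi$ is chiral.

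At all other points, $\chi(h)=0$ for all such $h.$ Then $e_bq_b\psi$ does not depend on $b,$ and \eqref{q} gives $q_b=0.$
\end{proof}

If $m\equiv0,1,2,4\pmod8,$ the irreducible real module has an orthogonal grading $\Sigma=\Sigma^0\oplus\Sigma^1$ whose summands are interchanged by vectors, see \cite[Chapter I]{LM}. For even $m,$ it is the grading by chirality. We use Theorem \ref{rigid} in the following form.

\begin{cor}\label{poles}
Let $g\in\cR_*,$ and let $\psi$ solve \eqref{main} on $M.$ Suppose that $\psi$ is regular somewhere and that $\psi(p)=0.$ Let $\fai$ be a locally integrable spinor with $L\fai=\gamma\delta_p$ for a spinor $\gamma$ at $p,$ and suppose that $\int_M\lz\dot D_h\psi,\fai\pz=0$ for all compactly supported $h.$ Assume one of the following:

(i) $\la\neq0;$

(ii) $m=3;$

(iii) $\Sigma$ is irreducible and graded, and $\psi$ and $\fai$ have opposite parities.

\noindent
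Then $\gamma=0$ and $\fai=q\psi$ for a constant $q\in\gk.$
\end{cor}

\begin{proof}
By elliptic regularity, $\fai$ is $C^1$ on $M\setminus\{p\},$ and both spinors are smooth where $\psi\neq0.$ By \eqref{weak}, $T^0=0$ there. Choose a ball $\Omega$ on which $\psi$ is regular.

If $m=4$ and $\la\neq0,$ the equations $D\psi^\mp=\la|\psi|^{2a}\psi^\pm$ show that neither chiral component vanishes on an open subset of $\Omega.$ So we can shrink $\Omega$ to make $\psi$ nowhere chiral. If $m=4$ and (iii) holds, then $\fai=q\psi$ forces $q=0,$ because $\gk$ preserves chirality. In every case, Theorem \ref{rigid} thus gives $\fai=q\psi$ on $\Omega$ with $q$ constant.

Since $L(q\psi)=0$ on $M,$ unique continuation gives $\fai=q\psi$ on $M\setminus\{p\}.$ Hence $L\fai=0$ on $M$ and $\gamma=0.$
\end{proof}

\section{Eigenspinors and the spinorial Yamabe equation}

We can now prove the main result.

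\begin{thm}\label{nozeros}
Let $M$ be a closed connected spin manifold of dimension $m\geq3,$ and let $a\geq0.$ For a generic metric on $M,$ every nontrivial complex spinor which solves $D\psi=\la|\psi|^{2a}\psi$ for some $\la\neq0$ is nowhere zero, and hence smooth.
\end{thm}

\begin{proof}
(a) We first reduce to solutions which are regular somewhere. Suppose that $S=S_\bR\oplus iS_\bR$ and that a nontrivial solution $\psi$ is nowhere regular. After multiplying by a phase, we find a ball on which $\Re\psi\neq0$ and $\Im\psi=f\Re\psi.$ Both parts solve $D\chi=\la|\psi|^{2a}\chi,$ so $f$ is constant. By unique continuation, $\psi$ is a constant phase times an $S_\bR$-valued solution. It therefore suffices to treat somewhere regular solutions, for each choice of $\Sigma.$

\medskip\noindent
(b) Put $\nu(s)=|s|$ if $\Sigma$ is irreducible, and $\nu(s)=|\Re s\wedge\Im s|$ otherwise. Let $K_n(g)$ be the set of triples $(\psi,\la,p)$ such that \eqref{main} holds and
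$$\psi(p)=0,\qquad 1/n\leq|\la|\leq n,\qquad\max|\psi|\leq n,\qquad\max\nu(\psi)\geq1/n.$$
Fix $0<\alpha<1,$ with $\alpha<2a$ if $a>0.$ By elliptic estimates, if $g_j\to g,$ then any sequence of points of $K_n(g_j)$ has a subsequence converging in $C^{1,\alpha}\times\bR\times M$ to a point of $K_n(g).$ In particular, $K_n(g)$ is compact, and the set of metrics with $K_n(g)\neq\emptyset$ is closed.

We must show that this set has no interior. Since $\cR_*$ is dense, it is enough to approximate a given $g\in\cR_*$ by metrics for which $K_n$ is empty.

\medskip\noindent
(c) Let $E$ be a finite-dimensional space of smooth symmetric 2-tensors. Near a point of $K_n(g)$ and for small $h\in E,$ consider
$$F(h,\psi,\la,p)=\bigl(D_{g+h}\psi-\la|\psi|^{2a}\psi,\ \psi(p)\bigr)\in C^{0,\alpha}\times\Sigma.$$
Here $\psi\in C^{1,\alpha},$ and the bundle is trivialized near $p.$ The derivative of $s\mapsto|s|^{2a}s$ is locally H\"older continuous with an exponent greater than $\alpha.$ Hence $F$ is $C^1.$ It is a Fredholm map of index $\dim E+1+m-\dim\Sigma.$

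Suppose that a continuous functional $(\fai,-\gamma)$ annihilates the image of $dF$ at the given point for every choice of $E.$ Then $\fai(L\eta)=\lz\gamma,\eta(p)\pz$ for all $\eta\in C^{1,\alpha}.$ Choose a real $\mu$ outside the spectrum of $D.$ For $f=(D-\mu)\eta$ and large $r,$ we get
$$|\fai(f)|\leq C\|\eta\|_{C^{0,\alpha}}\leq C'\|f\|_{L^r}.$$
So $\fai$ is an integrable spinor with $L\fai=\gamma\delta_p.$ It also annihilates every $\dot D_h\psi.$ By Corollary \ref{poles}, $\gamma=0$ and $\fai\in\gk\psi.$

Consequently, for a suitable $E,$ the cokernel of $dF$ has dimension at most $\dim\gk.$ This is an open condition and $K_n(g)$ is compact, so one space $E$ works at all its points. At each of them,
$$\dim\ker dF\leq\dim E+m-\dim\Sigma+1+\dim\gk.$$

\medskip\noindent
(d) The zero set of $F$ is invariant under
$$(\psi,\la)\mapsto(te^q\psi,\ t^{-2a}\la),\qquad t>0,\ q\in\gk.$$
The orbits have dimension $1+\dim\gk,$ and their tangent spaces lie in $\ker dF.$ Near $(\psi_0,\la_0,p_0)\in K_n(g),$ every orbit meets the slice on which $\psi-\psi_0$ is $L^2$-orthogonal to $\bR\psi_0\oplus\gk\psi_0.$ On this slice, the kernel of $dF$ has dimension at most
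$$\dim E+m-\dim\Sigma<\dim E$$
by \eqref{rank}. By the implicit function theorem, the nearby zeros of $F$ in the slice lie on a $C^1$ manifold of dimension less than $\dim E.$ Their projection to $E$ has measure zero.

Finitely many of these neighbourhoods cover $K_n(g).$ By (b), they also cover $K_n(g+h)$ for all small $h.$ Hence $K_n(g+h)$ is empty for almost every small $h\in E.$
\end{proof}

For $a=0,$ Theorem \ref{nozeros} together with the two-dimensional result of \cite{Her} gives the following.

\begin{cor}\label{eigen}
On a closed connected spin manifold of any dimension at least 2, the non-harmonic eigenspinors of a generic metric have no zeros.
\end{cor}

\paragraph{Ammann's question}

Let $\la_1^+$ be the first positive Dirac eigenvalue, and let $\la^+_{\min}(M,[g])$ be its infimum over the metrics of unit volume conformal to $g.$ Ammann \cite{Amm} proved that if
\begin{equation}\label{strict}
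\la^+_{\min}(M,[g])<\frac m2\operatorname{vol}(S^m)^{1/m},
\end{equation}
then \eqref{main} with $a=1/(m-1)$ and $\la=\la^+_{\min}(M,[g])$ has a $C^1$ solution with $\int_M|\psi|^{2m/(m-1)}=1.$

\begin{cor}\label{ammann}
Let $M$ be as in Theorem \ref{nozeros}. For a generic metric $g,$ every nontrivial solution of the spinorial Yamabe equation is nowhere zero. If such a metric satisfies \eqref{strict}, then $\la^+_{\min}(M,[g])$ is attained by a smooth Riemannian metric, which carries an eigenspinor of constant length for $\la_1^+.$
\end{cor}

\begin{proof}
The first assertion is Theorem \ref{nozeros} for $a=1/(m-1).$ For Ammann's solution $\psi,$ the metric $|\psi|^{4/(m-1)}g$ is thus smooth and has unit volume. By conformal covariance, $\psi/|\psi|$ is an eigenspinor of this metric with eigenvalue $\la^+_{\min}(M,[g]).$
\end{proof}

\begin{rem}
According to the preprint \cite{SX}, the inequality \eqref{strict} holds whenever $m\geq6$ and $g$ is not locally conformally flat. This is an open and dense condition. Combined with that result, Corollary \ref{ammann} yields a smooth minimizer for a generic metric in every dimension $m\geq6.$
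\end{rem}

\section{Harmonic spinors and Witten spinors}

We end with two applications of Corollary \ref{poles} to the equation $D\psi=0.$

\paragraph{Harmonic spinors}

Let $M$ be closed. By Ammann, Dahl and Humbert \cite{ADH}, there is an open dense set of metrics on which the dimension of the space of complex harmonic spinors takes the least value allowed by the index theorem. This value is $|\hat A(M)|$ if $4\mid m.$ It is at most 2 if $m\equiv1,2\pmod8,$ and it is zero otherwise.

So let $m\equiv0,1,2,4\pmod8,$ and let $\Sigma=\Sigma^0\oplus\Sigma^1$ be irreducible. Denote by $\cH^\varepsilon_g$ the space of harmonic spinors with values in $\Sigma^\varepsilon.$

\begin{thm}\label{harmonic}
For generic $g$ and $\varepsilon=0,1,$ the evaluation map $(\psi,p)\mapsto\psi(p)$ on $(\cH_g^\varepsilon\setminus\{0\})\times M$ is transverse to the zero section of the bundle with fibre $\Sigma^\varepsilon.$
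\end{thm}

\begin{proof}
We work in the open dense set just described. There the spectral projection $\Pi_g$ onto $\cH^\varepsilon_g$ depends smoothly on $g.$ By scaling, it suffices to consider $\psi$ in the unit sphere of $\cH^\varepsilon_g.$ This sphere is compact, so transversality is an open condition on $g.$

To prove density, let $g\in\cR_*$ and put $F(h,\psi,p)=(\Pi_{g+h}\psi)(p)$ for $\psi\in\cH^\varepsilon_g\setminus\{0\}.$ Suppose that $\gamma\in\Sigma^\varepsilon$ is orthogonal to all derivatives of $F$ at a zero $(0,\psi,p).$ Varying $\psi,$ we see that $\gamma\delta_p$ annihilates $\ker D.$ Hence $D\fai=\gamma\delta_p$ for an integrable spinor $\fai$ with values in $\Sigma^{1-\varepsilon}.$ The derivative $\dot\psi$ of $\Pi_{g+th}\psi$ at $t=0$ satisfies $D\dot\psi=-\dot D_h\psi.$ Therefore
$$0=\lz\gamma,\dot\psi(p)\pz=-\int_M\lz\dot D_h\psi,\fai\pz\qquad\text{for all }h.$$
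By Corollary \ref{poles}(iii), $\gamma=0.$

By compactness, a finite-dimensional space of variations makes $F$ transverse to the zero section for small $h.$ The parametric transversality theorem completes the proof.
\end{proof}

\begin{cor}\label{all}
Let $M$ be a closed connected spin manifold of dimension $m\geq3.$ If $4\mid m,$ assume that $|\hat A(M)|\leq\max(0,2^{m/2-1}-m).$ Then, for a generic metric, all eigenspinors, including the harmonic ones, are nowhere zero.
\end{cor}

\begin{proof}
By Corollary \ref{eigen}, only harmonic spinors remain. A complex harmonic spinor vanishes at a point only if all its real homogeneous components do. So it suffices to consider a nonzero space $\cH^\varepsilon_g.$ By Theorem \ref{harmonic}, the zeros of the evaluation map form a manifold of dimension
$$d=\dim_\bR\cH_g^\varepsilon+m-\dim_\bR\Sigma^\varepsilon.$$
This manifold is invariant under scaling of $\psi,$ so it is empty if $d\leq0.$ For $m\equiv1,2\pmod8,$ we have $m\geq9$ and $d\leq4+m-2^{[m/2]}<0.$ For $4\mid m,$ we have $d\leq\kappa(|\hat A(M)|-2^{m/2-1})+m\leq0,$ where $\kappa=1$ if $8\mid m$ and $\kappa=2$ otherwise.
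\end{proof}

\begin{rem}
Some bound on $\hat A(M)$ is needed, cf.\ \cite{Her}. If $|\hat A(M)|>2^{m/2-1},$ then, for every metric, the space of harmonic spinors of one chirality has dimension greater than the rank of its bundle. Each point is then a zero of some nontrivial harmonic spinor. Corollary \ref{all} also fails for some surfaces \cite{Her}.
\end{rem}

\paragraph{Witten spinors}

Let $M$ be a connected spin 3-manifold which, outside a compact set, is the complement of a ball in $\bR^3.$ Fix $\tau\in(1/2,1).$ Now let $\cR$ be the space of smooth metrics such that
$$\pa^\beta(g_{ij}-\delta_{ij})=O(|x|^{-\tau-|\beta|})$$
for all multi-indices $\beta,$ with the topology given by the corresponding weighted $C^k$ norms.

Fix $0<\eta<\tau$ and $r>3.$ Let $\cR_0$ be the open set of metrics for which $D:W^{2,r}_{-\eta}\to W^{1,r}_{-\eta-1}$ is an isomorphism of weighted Sobolev spaces. It contains all metrics with $\scal_g\geq0,$ see \cite[Section 6]{Bart}. For $g\in\cR_0$ and a spinor $s$ which is a nonzero constant near infinity, there is a unique harmonic spinor $\psi$ with $\psi-s\in W^{2,r}_{-\eta}.$ It is called a Witten spinor.

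\begin{thm}\label{witten}
The metrics whose Witten spinors are all nowhere zero form an open dense subset of $\cR_0.$ They are also open and dense among the metrics with $\scal\geq0,$ and among those with $\scal=0.$
\end{thm}

\begin{proof}
All Witten spinors are constant quaternionic multiples of a single one, say $\psi.$ It depends continuously on $g$ in the supremum norm, and $|\psi|$ has a positive limit at infinity. This gives openness.

Let $g\in\cR_0\cap\cR_*$ and $\psi(p)=0.$ A compactly supported variation $h$ changes $\psi$ by $\dot\psi=-D^{-1}\dot D_h\psi.$ Suppose that $\gamma$ is orthogonal to all the values $\dot\psi(p).$ The distribution $\fai(f)=\lz\gamma,(D^{-1}f)(p)\pz$ satisfies $D\fai=\gamma\delta_p,$ so it is locally integrable. It annihilates every $\dot D_h\psi,$ and Corollary \ref{poles}(ii) gives $\gamma=0.$

The zero set of $\psi$ is compact. Hence a finite-dimensional space of variations makes the family of Witten spinors transverse to the zero section for small $h.$ The bundle has real rank $4>3,$ so almost every small $h$ gives a Witten spinor without zeros. This proves density in $\cR_0.$

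Finally, let $\scal_g\geq0,$ and let $g'$ be a nearby metric whose Witten spinors have no zeros. The Laplacian $\Delta_g=\dive\grad$ is an isomorphism $C^{k+2,\alpha}_{-\tau}\to C^{k,\alpha}_{-\tau-2},$ see \cite[Section 9]{LP}. So we can solve
$$-8\Delta_{g'}w+(\scal_{g'}-\scal_g)w=0$$
with $w-1$ tending to zero in all weighted norms as $g'\to g.$ The metric $w^4g'$ is close to $g$ and has scalar curvature $w^{-4}\scal_g.$ Its Witten spinors are those of $g'$ multiplied by $w^{-2},$ so they have no zeros.
\end{proof}

\end{document}
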